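\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\textwidth=\paperwidth \advance\textwidth by-2in
\calclayout
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Fp{\mathbf{F}_p}
\def\K{\mathcal{K}}
\def\Con{\mathcal{C}}
\def\Sol{\mathcal{F}}
\def\Fib{\operatorname{Fib}}
\def\Ker{\operatorname{Ker}}
\def\GL{\operatorname{GL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Concordance to fibred knots]
{Concordance to fibred knots and localized Alexander modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57N70}
\keywords{Fibred Knots, Knot Concordance, Seifert Matrices, Solvable Filtration}

\begin{abstract}
We determine which Seifert matrices force a knot to be topologically
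concordant to a fibred knot: only those with trivial Alexander
polynomial. Every other Seifert matrix is shared by infinitely many
knots that are linearly independent in the concordance group modulo
fibred knots. If the polynomial has degree at least four, these knots
can be chosen arbitrarily close to a given knot in the
Cochran--Orr--Teichner filtration. In particular, every term of that
filtration has infinite rank modulo fibred knots.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Two knots in the three sphere are \emph{concordant} if they cobound a
locally flat annulus in $S^3\times[0,1]$. Connected sums, mirror images
and reverses of fibred knots are fibred, so the classes of fibred knots
form a subgroup $\Fib$ of the concordance group~$\Con$. Since fibred
knots have monic Alexander polynomials, the Fox--Milnor condition shows
that $\Con/\Fib$ is infinitely generated; see the survey of
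Blanl{\oe}il and Saeki~\cite{BS}. This argument uses only the Seifert
matrix. In high odd dimensions nothing else can matter, because there
the Seifert matrix determines the concordance class~\cite{Levine}. We
consider the corresponding problem for classical knots. Is a knot with
the Seifert matrix of a fibred knot concordant to a fibred knot? More
generally, which Seifert matrices force a knot to lie in~$\Fib$?

Fibredness and concordance have each been studied for a fixed Seifert
matrix with nontrivial Alexander polynomial. Cha realized every such
matrix by non-fibred knots, tying knots into the bands of a Seifert
surface and detecting them by twisted Alexander modules
over~$\Z$~\cite{Cha}. Cochran extended this to higher order Alexander
modules~\cite{Cochran}. Livingston~\cite{Livingston}, under a mild
hypothesis, and Kim~\cite{Kim05}, in general, realized such a matrix by
infinitely many concordance classes. Cochran and Kim~\cite{CK} refined
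this by means of the solvable filtration $\{\Sol_n\}$ of Cochran, Orr
and Teichner~\cite{COT1}. These results leave open whether the examples
are concordant to fibred knots.

The difficulty is that the fibred knot is unknown. Its genus is
unbounded, so there is no a priori bound for its Casson--Gordon
signatures or von Neumann $\rho$-invariants. Its Alexander polynomial
may share factors with that of the given knot, so results for coprime
polynomials such as~\cite{Kim17} do not apply. The norm condition of
Kirk and Livingston on twisted Alexander polynomials~\cite{KL} needs no
bounds, but it takes values in a group of exponent two.

Our first result is the following.

\begin{thm}
\label{thm:seifert}
Let $V$ be a Seifert matrix of a knot whose Alexander polynomial is not
trivial. Then there are knots $K_1,K_2,\dots$ with Seifert matrix $V$
which are linearly independent in $\Con/\Fib$.
\end{thm}

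A knot with trivial Alexander polynomial is concordant to the unknot,
by Freedman's theorem~\cite[11.7B]{FQ}. Thus all knots with Seifert
matrix $V$ lie in $\Fib$ if and only if the Alexander polynomial of $V$
is trivial.

Theorem~\ref{thm:seifert} is the case $n=1$ of the next theorem. We
write $G_K$ for the group of a knot $K$, $M_K$ for its zero surgery,
and $G^{(n)}$ for the $n$-th derived subgroup of a group~$G$.

\begin{thm}
\label{thm:main}
Let $K$ be a knot with Seifert matrix $V$, and let $n\ge1$. Suppose
that $\deg\Delta_K\ge2$ if $n=1$, and that $\deg\Delta_K\ge4$ if
$n\ge2$. Then there are knots $K_1,K_2,\dots$ with the following
properties.
\begin{enumerate}
\item $K_i$ has Seifert matrix $V$, and
$G_{K_i}/G_{K_i}^{(n+1)}\cong G_K/G_K^{(n+1)}$.
\item $K_i\#-K$ lies in $\Sol_n$.
\item The $K_i$ are linearly independent in $\Con/\Fib$.
\item $M_{K_i}$ is not homology cobordant to a $3$-manifold which
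fibres over the circle.
\end{enumerate}
\end{thm}

The hypotheses on the degree are those of~\cite{CK}. Taking $K$ to be
the square knot, we obtain

\begin{cor}
For every $n\ge1$, the group $\Sol_n/(\Sol_n\cap\Fib)$ has infinite
rank.
\end{cor}

In Section~\ref{sec:modules} we localize the group ring of a metabelian
group so that only the zeros of one chosen Alexander polynomial remain
visible. The first homology of a fibred $3$-manifold is finitely
generated over the commutative part $D$ of this ring. This is a form of
the monicity condition of~\cite{Cha}, and as in that paper it matters
that $D$ is not a field.

In Section~\ref{sec:obstruction} we turn finite generation into a
cobordism obstruction. Homology created by a suitable satellite
operation is definite at each prime of $D$, so it cannot die in a
$4$-manifold. Duality then forces the rest of the boundary to have
infinitely generated homology. No signature estimate is needed.

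In Section~\ref{sec:knots} we construct the knots $K_i$ and prove
Theorem~\ref{thm:main}. The proof requires that one of the satellite
curves survive in a cover of the $4$-manifold. This is shown in
Section~\ref{sec:curves}.

\section{Localized Alexander modules}
\label{sec:modules}

We begin with the coefficient rings. For an odd prime $\ell$, let
$J_\ell$ be the twist knot with Seifert matrix
$\left[\begin{smallmatrix}1&1\\0&2\ell\end{smallmatrix}\right]$. It has
unknotting number one, Arf invariant zero, and Alexander polynomial
$$
q_\ell(z)=2\ell z-(4\ell-1)+2\ell z^{-1}.
$$
The roots of $q_\ell$ are $\omega_\ell^{\pm1}$, where
$\omega_\ell=e^{i\alpha_\ell}$ and $0<\alpha_\ell<\pi$. They are not
integral over $\Z_{(\ell)}$, whereas $\omega_{\ell'}^{\pm1}$ are
integral over $\Z_{(\ell)}$ for $\ell'\ne\ell$. Consequently
\begin{equation}
\label{eq:independent}
\omega_\ell^a\ne1 \quad\text{and}\quad \omega_\ell^a\ne\omega_{\ell'}^b
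\qquad (a,b\in\Z,\ a\ne0,\ \ell'\ne\ell).
\end{equation}

Fix $\ell$ and put $\alpha=\alpha_\ell$. Let $A$ be a finite
dimensional vector space over~$\Q$. We write $z^y$ for the element of
the group ring $\C[A]$ given by $y\in A$, and $\Omega$ for the quotient
field of~$\C[A]$. It carries the involution which conjugates scalars
and sends $z^y$ to~$z^{-y}$.

For each nonzero $x\in A$, choose a complement $A'$ to $\Q x$, and
define
\begin{equation}
\label{eq:expansion}
\C[A]\to\C[A'][[u]],\qquad
z^{rx+y}\mapsto e^{ir\alpha}\exp(iru)\,z^y \quad (r\in\Q,\ y\in A').
\end{equation}
This ring homomorphism is injective, because the series $\exp(iru)$ are
linearly independent. It respects the involutions if we set $\bar u=u$.
The order in $u$ gives a discrete valuation $v_x$ on~$\Omega$.
Explicitly, for $f=\sum f_yz^y$, the number $v_x(f)$ is the minimum,
over the cosets $y+\Q x$, of the order of vanishing of
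\begin{equation}
\label{eq:cosetsum}
\sum_{r\in\Q} f_{y+rx}\,e^{ir\vartheta}
\end{equation}
at $\vartheta=\alpha$. Hence $v_x$ does not depend on~$A'$. Define
$$
D=D_\ell=\{f\in\Omega\mid v_x(f)\ge0\text{ for all nonzero }x\in A\}.
$$
This ring contains $\C[A]$, and it is preserved by the involution and
by~$\GL(A)$.

\begin{lem}
\label{lem:D}
\begin{enumerate}
\item $D$ is a principal ideal domain.
\item A nonzero element of $\Z[A]$ whose coefficients have absolute
value less than $\ell$ is a unit of~$D$.
\item If $y\ne0$, then $q_\ell(z^y)$ is not a unit of~$D$.
\item Let $\lambda_j=\epsilon_j q_{\ell_j}(z^{y_j})$ for
$1\le j\le k$, where $y_j\in A$, and where the sign $\epsilon_j$ is the
same for all $j$ with $\ell_j=\ell$. If $a_j\in D$ and
$\sum_j\bar a_ja_j/\lambda_j\in D$, then $a_j\in\lambda_jD$ for
every~$j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first show that a nonzero $f\in\C[A]$ has $v_x(f)>0$ for only
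finitely many~$x$. If $v_x(f)>0$, then $x$ is parallel to the
difference of two points in the support of $f$, so it lies on one of
finitely many lines. Fix such a line $\Q x_0$, and let $h(\vartheta)$
be a nonzero sum \eqref{eq:cosetsum} for~$x_0$. It is a Laurent
polynomial in $e^{i\vartheta/m}$ for some~$m$. If $x=x_0/r$ and
$v_x(f)>0$, then $h(r\alpha)=0$. By \eqref{eq:independent} the numbers
$e^{ir\alpha/m}$, $r\in\Q$, are distinct. So only finitely many $r$
occur.

It follows that $\sum_xv_x(a)$ is finite for every nonzero $a\in D$. In
a nonzero ideal, choose $a\ne0$ minimizing this sum, and let $b\ne0$ be
another element. For each $x$, there is at most one $c\in\C$ with
$v_x(a+cb)>\min\{v_x(a),v_x(b)\}$. Since $A$ is countable, some $c$
avoids all these values. Minimality gives $v_x(a)\le v_x(b)$ for all
$x$, that is, $b\in aD$.

(2) Suppose that such an element has positive valuation. Then a nonzero
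sum \eqref{eq:cosetsum} vanishes at $\alpha$, so some $e^{i\alpha/m}$
is a root of an integer polynomial with leading coefficient prime
to~$\ell$. This makes $\omega_\ell$ integral over $\Z_{(\ell)}$, a
contradiction.

(3) and (4) The valuation $v_x(q_{\ell'}(z^y))$ is positive only if
$y=rx$ with $r\ne0$ and $e^{ir\alpha}=\omega_{\ell'}^{\pm1}$. By
\eqref{eq:independent}, this means that $\ell'=\ell$ and $y=\pm x$. For
both signs, \eqref{eq:expansion} sends $q_\ell(z^{\pm x})$ to
$$
4\ell\cos(\alpha+u)-(4\ell-1)=-(4\ell\sin\alpha)\,u+\cdots.
$$
This proves (3). For (4), fix $x$, and let $b_j$ be the constant term
of the expansion of $a_j$ in~$u$. It lies in the quotient field
of~$\C[A']$. The coefficient of $u^{-1}$ in
$\sum\bar a_ja_j/\lambda_j$ is a nonzero constant times
$\sum\bar b_jb_j$, where the last sum is over those $j$ with
$v_x(\lambda_j)=1$. This sum must vanish. Clearing denominators and
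taking the coefficient of $z^0$, we see that these $b_j$ are all zero.
Thus $v_x(a_j)\ge v_x(\lambda_j)$ for all $j$ and~$x$.
\end{proof}

Now let $\theta\in\GL(A)$ and $\Gamma=A\rtimes_\theta\langle t\rangle$.
The skew Laurent polynomial ring
$$
R=D[t^{\pm1};\theta]
$$
is a noetherian domain with involution containing $\C[\Gamma]$. Denote
its skew field of fractions by~$\K$. For a space $X$ with a
$\Gamma$-cover, we call the right $R$-module $H_1(X;R)$ the
\emph{localized Alexander module}. As a $D$-module it is
$H_1(\tilde X;D)$, where $\tilde X$ is the associated infinite cyclic
cover and the coefficients are twisted by~$A$.

As is usual in the study of fibrations (see for example~\cite{GP}), we
also use the Novikov rings
$$
R_+=\Big\{\sum_{j\ge j_0}a_jt^j\Big\},\qquad
R_-=\Big\{\sum_{j\le j_0}a_jt^j\Big\}\qquad(a_j\in D,\ j_0\in\Z).
$$
The involution of $R$ extends to an anti-isomorphism between them.

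\begin{lem}
\label{lem:novikov}
\begin{enumerate}
\item $R_\pm$ is a principal left and right ideal domain, flat
over~$R$. A nonunit of $D$ is a nonunit of~$R_\pm$.
\item If a right $R$-module $B$ is finitely generated over $D$, then
$B\otimes_RR_\pm=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we consider~$R_+$. The lowest coefficients of the elements
of a nonzero right ideal form, with $0$, an ideal of~$D$. An element
whose lowest coefficient generates this ideal generates the right
ideal, by successive approximation. Left ideals are treated in the same
way. Comparing lowest coefficients proves the statement on units. The
ring $D[t;\theta]$ is noetherian and $t$ is a normal element, so the
ideal $(t)$ has the Artin--Rees property~\cite[\S4.2]{MR}. Hence the
$t$-adic completion is flat, and inverting $t$ gives~(1).

For (2), let $b$ be a row of generators of $B$ over~$D$. Then
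$bt^{-1}=bU$ for a matrix $U$ over $D$, so $b(1-Ut)=0$. The matrix
$1-Ut$ is invertible over~$R_+$.
\end{proof}

The last lemma of this section collects standard facts, which go back
to Milnor~\cite{Milnor}, Casson and Gordon~\cite{CG}, and
Strebel~\cite{Strebel}. Recall that, for a finite complex $X$ and a
field $k$, we have $H_*(X;k(t))=0$ exactly when $H_*(\tilde X;k)$ is
finite dimensional. This holds for homology circles and for zero
surgeries on knots.

\begin{lem}
\label{lem:acyclic}
Let $X$ have the homotopy type of a finite connected complex, and let
$\phi\colon\pi_1(X)\to\langle t\rangle$ send $\mu$ to~$t$.
\begin{enumerate}
\item Suppose that $H_*(X;\Fp(t))=0$. Let $\Phi\subset\Ker\phi$ be
normal in $\pi_1(X)$ and of index $p^a$ in $\Ker\phi$, and let $X'$ be
the finite cover with group $\Phi\langle\mu\rangle$. Then
$H_*(X';k(t))=0$ for $k=\Fp$ and $k=\Q$, and
$\chi(\tilde X';\Fp)=p^a\chi(\tilde X;\Fp)$.
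\item If $H_*(X;\Q(t))=0$, then $H_*(X;\K)=0$ for every lift
$\pi_1(X)\to\Gamma$ of~$\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The regular representation of a finite $p$-group over $\Fp$ has only
trivial composition factors. This proves the statements over~$\Fp$. The
rank of a boundary matrix over $\Q(t)$ is at least its rank over
$\Fp(t)$, which completes~(1). For (2), a map of free $\C[A]$-modules
is injective if it is injective after augmentation, as one sees from
its minors. So a square matrix over $\Z[\Gamma]$ which is nonsingular
over $\Q(t)$ is nonsingular over $\K$, and again ranks can only
increase.
\end{proof}

\section{Cobordisms and finite generation}
\label{sec:obstruction}

In this section $W$ is a compact connected oriented topological
$4$-manifold with a homomorphism $\rho\colon\pi_1(W)\to\Gamma$ whose
projection to $\langle t\rangle$ is onto. The boundary $M$ may be
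disconnected. Suppose that $M$ contains disjoint submanifolds
$E_1,\dots,E_N$, where $E_s$ is a copy of the exterior of $J_{\ell_s}$
with one of its two orientations, and suppose that
$\rho(\pi_1(E_s))\subset A$. Choose base paths, and let $x_s\in A$ be
the image of the meridian of~$E_s$.

Let $M^0$ be obtained from $M$ by replacing each $E_s$ with the
exterior of the unknot, matching meridians and longitudes. Since $A$ is
abelian, $\rho$ induces a coefficient system on~$M^0$.

\begin{thm}
\label{thm:obstruction}
Put $\ell=\ell_1$ and $D=D_\ell$. Suppose that $H_*(W;\Q(t))=0$, that
$x_1\ne0$, and that all $E_s$ with $\ell_s=\ell$ have the same
orientation. Then $H_1(M^0;R)$ is not finitely generated over~$D$.
\end{thm}

\begin{proof}
We first construct a cobordism from $M$ to~$M^0$. The exterior $E$ of
$J_{\ell'}$ contains a null-homologous curve on which a $(\pm1)$-surgery
unknots~$J_{\ell'}$. Fix one such curve for each $\ell'$, and let $U$
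be the trace of the surgery on~$E$. Turned upside down, $U$ is obtained
from a thickened solid torus by attaching a $2$-handle. Its attaching
circle is null-homotopic, since $H_1(U)=\Z$. Therefore
$U\simeq S^1\vee S^2$. The sphere $S$ is the union of the cocore of the
original handle and a null-homotopy in the solid torus. With
coefficients $\Z[z^{\pm1}]$, the map $H_2(U)\to H_2(U,E)$ is given by
intersection with the cocore. It is thus multiplication by the
self-intersection of $S$, and its cokernel is the Alexander module
of~$J_{\ell'}$. The self-intersection is symmetric, so it equals
$\pm q_{\ell'}(z)$.

Attach these $2$-handles to $M\times I$ along all the $E_s$. We obtain
a cobordism $C$ from $M$ to $M^0$, and $\rho$ extends over
$W^0=W\cup_MC$. Let $\lambda$ be the intersection form on
$H_2(W^0;R)$, linear in the second variable. The spheres
$S_1,\dots,S_N$ are pairwise orthogonal, and
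$$
\lambda_s:=\lambda(S_s,S_s)=\epsilon_sq_{\ell_s}(z^{x_s}),
$$
where the sign $\epsilon_s$ is the same for all $s$ with $\ell_s=\ell$.
The handles give a basis of $H_2(W^0,W;R)=R^N$, in which the map
$$
j\colon H_2(W^0;R)\to H_2(W^0,W;R)
$$
is $j(y)=(\lambda(S_s,y))_s$.

We claim that the image of $j$ is $\bigoplus_s\lambda_sR$. One
inclusion is provided by the spheres. Conversely let $j(y)=(a_s)_s$. By
Lemma~\ref{lem:acyclic}, $H_*(W;\K)=0$, so $j$ is an isomorphism
over~$\K$. Hence $y=\sum_sS_s\lambda_s^{-1}a_s$ over $\K$, and
$$
\sum_s\bar a_s\lambda_s^{-1}a_s=\lambda(y,y)\in R.
$$
Write $a_s=\sum_ma_{sm}t^m$ with $a_{sm}\in D$. Taking the coefficient
of $t^0$, we find that the finite sum
$$
\sum_{s,m}\theta^{-m}\big(\bar a_{sm}a_{sm}/\lambda_s\big)
$$
lies in~$D$. Since
$\theta^{-m}(\lambda_s)=\epsilon_sq_{\ell_s}(z^{\theta^{-m}x_s})$,
Lemma~\ref{lem:D}(4) shows that $a_{sm}\in\lambda_sD$ for all $s$
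and~$m$. This proves the claim.

Put $T=\bigoplus_sR/\lambda_sR$. The spheres lie in $C$, so the
boundary map on $R^N=H_2(C,M;R)$ induces a map $T\to H_1(M;R)$. By the
claim, its composition with $H_1(M;R)\to H_1(W;R)$ is injective. By
flatness, both compositions
\begin{equation}
\label{eq:composition}
T\otimes_RR_\pm\to H_1(M;R_\pm)\to H_1(W;R_\pm)
\end{equation}
are injective as well.

Suppose now that $H_1(M^0;R)$ is finitely generated over~$D$. Then
$H_1(M^0;R_\pm)=0$ by Lemma~\ref{lem:novikov}. As $C$ is obtained from
$M^0\times I$ by attaching $2$-handles, $H_1(C;R_\pm)=0$. Thus the
first map in \eqref{eq:composition} is onto. It follows that the first
map is an isomorphism and the second is injective.

For the plus sign, injectivity says that
$H_2(W,M;R_+)\to H_1(M;R_+)$ is zero. By Poincar\'e duality, which
exchanges $R_+$ and $R_-$, the restriction
$$
H^2(W;R_-)\to H^2(M;R_-)
$$
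is zero. For the minus sign, since $R_-$ is a principal ideal domain,
injectivity implies that
$$
\operatorname{Ext}^1_{R_-}(H_1(W;R_-),R_-)\to
\operatorname{Ext}^1_{R_-}(H_1(M;R_-),R_-)
$$
is onto. By the universal coefficient theorem these two groups are
naturally subgroups of $H^2(W;R_-)$ and $H^2(M;R_-)$. So the second
group vanishes. On the other hand, $H_1(M;R_-)$ has the direct summand
$R_-/\lambda_1R_-$, whose $\operatorname{Ext}^1$ is $R_-/R_-\lambda_1$.
This is nonzero by Lemmas~\ref{lem:D}(3) and~\ref{lem:novikov}(1). We
have reached a contradiction.
\end{proof}

If a component of $M^0$ fibres over the circle in the class given by
$\rho$, then its infinite cyclic cover has the homotopy type of a
compact surface. Its localized Alexander module is therefore finitely
generated over $D_\ell$ for every~$\ell$. We next show that any fixed
knot behaves in the same way when $\ell$ is large. It is essential that
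the bound does not depend on $A$ or on the coefficient system.

\begin{lem}
\label{lem:finite}
Let $G$ be a knot group with a Wirtinger presentation having $c+1$
generators and $c$ relators, and let $\mu$ be one of the generators.
Let $G_1\subset G^{(1)}$ be normal in $G$, and suppose that
$G^{(1)}/G_1$ is a $p$-group of order at most~$\nu$. Let
$\psi\colon G_1\to A$ be a homomorphism such that
$\psi(\mu h\mu^{-1})=\theta\psi(h)$ for some $\theta\in\GL(A)$. If
$$
\ell>4^{r(r+1)},\qquad r=c\nu,
$$
then $H_1(G_1;D_\ell)$, with coefficients twisted by $\psi$, is
finitely generated over~$D_\ell$.
\end{lem}

\begin{proof}
Let $P$ be the cover of the presentation complex corresponding
to~$G_1$. The preimage $P_0$ of the circle $\mu$ is a finite union of
lines. Thus $H_1(G_1;D)$ embeds in $B=H_1(P,P_0;D)$, and it suffices to
prove that $B$ is finitely generated. By Lemma~\ref{lem:acyclic},
$H_1(P;\Omega)$ is a finitely generated torsion module over
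$\Omega[t^{\pm1};\theta]$. Hence it is finite dimensional over
$\Omega$, and so is $B\otimes_D\Omega$.

The module $B$ is generated by the edges outside $P_0$, with one
relation for each $2$-cell. Define the level of an edge to be the image
of its initial vertex in $G/G^{(1)}=\Z$. Each $2$-cell is a square with
edges in two consecutive levels $j$ and $j+1$, and we give it
level~$j$. Each level contains at most $r$ generators and at most $r$
squares. Let $V_j$ be the $\Omega$-vector space on the generators of
level $j$, and let $L_j\subset V_j\oplus V_{j+1}$ be spanned by the
boundaries of the squares of level~$j$. Translation by $\mu$ acts
semilinearly and shifts the levels by one.

Put $N_a(j)=V_j\cap(L_j+\dots+L_{j+a-1})$, with $N_0(j)=0$. These
spaces increase with $a$, their dimensions are at most $r$ and
independent of $j$, and
$$
N_{a+1}(j)=V_j\cap\big(L_j+N_a(j+1)\big).
$$
Once two consecutive terms agree, the sequence is therefore constant.
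Hence $N_a(j)=N_r(j)$ for $a\ge r$.

Let $e$ be a generator of level $j+1$. Finitely many levels span
$B\otimes\Omega$, so by translation the levels at most $j$ span it.
Relations of level less than $j$ involve only those levels. Thus we can
write
$$
e=w+\sum_{m\ge j}b_m,\qquad w\in V_j,\ b_m\in L_m.
$$
The tail $\sum_{m\ge j+1}b_m$ lies in $V_{j+1}$, and hence in
$N_r(j+1)$. Consequently
$$
e\in V_j+L_j+\dots+L_{j+r}.
$$
This says that a linear system with coefficients in $\Z[A]$ is solvable
over~$\Omega$. Its columns are unit vectors, together with the
boundaries of at most $r(r+1)$ squares. Each boundary is a sum of at
most four generators with coefficients of the form~$\pm z^y$. So the
absolute values of the integer coefficients of any minor sum to at most
$4^{r(r+1)}$. By Lemma~\ref{lem:D}(2) every nonzero minor is a unit of
$D$, and by Cramer's rule the system is solvable over~$D$.

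We have shown that in $B$ each generator of level $j+1$ is a $D$-linear
combination of generators of level~$j$. The same argument applies with
the order of the levels reversed. Therefore the generators of level $0$
generate~$B$.
\end{proof}

\section{Knots with given Seifert matrices}
\label{sec:knots}

We now prove Theorem~\ref{thm:main}. Let $\Sigma$ be a Seifert surface
of $K$ with Seifert matrix $V$, let $g$ be its genus, and put
$F=\pi_1(\Sigma)$. Choose a prime $p>4g$ which does not divide the
leading coefficient of~$\Delta_K$. Define
$$
F_0=F,\qquad F_{j+1}=F_j^p\,[F_j,F_j],\qquad \nu=[F:F_{n-1}].
$$
Then $\nu$ is finite and $F^{(n-1)}\subset F_{n-1}$. Choose
$\eta_1,\dots,\eta_m\in F^{(n-1)}$ whose classes span the same subspace
of $H_1(F_{n-1};\Q)$ as the whole of $F^{(n-1)}$.

Push the $\eta_s$ off $\Sigma$. After changing crossings among them,
which is a homotopy in $S^3-\Sigma$, they form a trivial link in~$S^3$.
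Choose distinct odd primes $\ell(1),\ell(2),\dots$ exceeding the bound
of Lemma~\ref{lem:finite} for $G_K$ and~$\nu$. Let $K_i$ be the
satellite of $K$ obtained by tying $J_{\ell(i)}$ into the strands
passing through each~$\eta_s$. That is, a tubular neighbourhood of each
$\eta_s$ is replaced by the exterior of $J_{\ell(i)}$, with meridian
and longitude interchanged.

The operation takes place away from $\Sigma$ and preserves linking
numbers. So $\Sigma$ becomes a Seifert surface of $K_i$ with
matrix~$V$. Since $F$ maps into $G_K^{(1)}$, the curves $\eta_s$ lie
in~$G_K^{(n)}$. A satellite operation along such curves does not change
the knot group modulo its $(n+1)$-st derived
subgroup~\cite[Theorem~8.1]{Cochran}. If the inserted knots have Arf
invariant zero, it takes a slice knot, here $K\#-K$, to a knot
in~$\Sol_n$~\cite[Proposition~3.1]{COT2}; see also~\cite{CK}. This
gives (1) and (2) of Theorem~\ref{thm:main}. The other two assertions
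follow from

\begin{thm}
\label{thm:nocobordism}
There is no compact connected oriented $4$-manifold $W$ with a
homomorphism $\phi\colon\pi_1(W)\to\langle t\rangle$ satisfying the
following conditions.
\begin{enumerate}
\item $H_*(W;\Fp(t))=0$.
\item Each component of $\partial W$ is either a copy of some
$\pm M_{K_i}$ on which $\phi$ is onto, or a bundle over the circle on
which $\phi$ is the class of the fibration.
\item At least one copy of some $\pm M_{K_i}$ occurs, and for each $i$
all the copies have the same sign.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and (4)]
Suppose that a nontrivial combination $\sum a_iK_i$ is concordant to a
fibred knot~$L$. Then the connected sum of $-L$ and of $|a_i|$ copies
of $\operatorname{sign}(a_i)K_i$, for all $i$, is slice. The exterior
of a slice disk is a homology circle bounded by the zero surgery on
this sum. There is a standard cobordism from that zero surgery to the
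disjoint union of the zero surgeries on the summands. It is obtained by
thickening the latter and gluing them along neighbourhoods of
meridians. Let $W$ be the union of the exterior and the cobordism. All
the pieces and their intersections are acyclic over $\Fp(t)$, and hence
so is~$W$. Since $M_L$ fibres, this contradicts
Theorem~\ref{thm:nocobordism}.

Similarly, let $W$ be a homology cobordism from $M_{K_i}$ to a fibred
$3$-manifold. The vanishing of $H_*(W,M_{K_i};\Fp)$ implies that of
$H_*(W,M_{K_i};\Fp(t))$. So $W$ satisfies the three conditions, which
is impossible.
\end{proof}

To prove Theorem~\ref{thm:nocobordism} we need a fact about the covers
of a zero surgery. We regard a Seifert surface as lifted to the
infinite cyclic cover.

\begin{lem}
\label{lem:carry}
Let $M$ be the zero surgery on a knot with Seifert surface $\Sigma$.
Let $\tilde Y\to\tilde M$ be the cover given by a normal subgroup of
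$\pi_1(M)$ of $p$-power index in $\pi_1(\tilde M)$. Then the preimage
of $\Sigma$ is connected, and its first homology maps onto
$H_1(\tilde Y;k)$ for $k=\Fp$ and $k=\Q$.
\end{lem}

\begin{proof}
The preimage of the capped off surface cuts $\tilde Y$ into two halves.
By Lemma~\ref{lem:acyclic}, $H_1(\tilde Y;k)$ is carried by a compact
set, and so, after translation, by either half. By the Mayer--Vietoris
sequence it is carried by the surface. Removing the capping disks does
not affect this. In particular $H_1(\Sigma;\Fp)\to H_1(\tilde M;\Fp)$
is onto. Hence $\pi_1(\Sigma)$ maps onto every finite $p$-quotient of
$\pi_1(\tilde M)$, which gives connectedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocobordism}]
Suppose that $W$ exists. Choose a boundary component $M_1=\pm M_{K_i}$,
put the base point on $\Sigma\subset M_1$, and let $\mu\in\pi_1(M_1)$
be a meridian with $\phi(\mu)=t$. Define
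$$
\Phi_0=\Ker\phi,\qquad \Phi_{j+1}=\Phi_j^p\,[\Phi_j,\Phi_j].
$$
These are normal subgroups of $\pi_1(W)$, and
$\Phi_j/\Phi_{j+1}=H_1(\Phi_j;\Fp)$. Let $W_j$ be the cover of $W$ with
group $\Phi_j\langle\mu\rangle$. By Lemma~\ref{lem:acyclic} and
induction, $\Phi_0/\Phi_j$ is a finite $p$-group, and $W_j$ is compact
and acyclic over $\Fp(t)$ and~$\Q(t)$.

Put $\Phi=\Phi_{n-1}$ and $A=H_1(\Phi;\Q)$. Then $A$ is finite
dimensional, and $\pi_1(W)$ acts on it by conjugation. Taking $\theta$
to be the action of $\mu$, we obtain
$$
\rho\colon\pi_1(W_{n-1})=\Phi\rtimes\langle\mu\rangle\to
A\rtimes_\theta\langle t\rangle=\Gamma.
$$
We will apply Theorem~\ref{thm:obstruction} to $W_{n-1}$ and~$\rho$,
with $\ell=\ell(i)$.

Consider any boundary component $\pm M_{K_{i'}}$ of $W$, with any base
path. The inclusion maps $F$ into $\Phi_0$, and therefore $F_{n-1}$
into~$\Phi$. The natural epimorphism
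$\pi_1(M_{K_{i'}})\to\pi_1(M_K)$ is the identity on $F$, and its kernel
is normally generated by the commutator subgroups of the inserted knot
groups. Each inserted knot group maps into~$\Phi_0$. Its image in the
$p$-group $\Phi_0/\Phi$ has cyclic abelianization, so it is cyclic.
Thus $\pi_1(M_{K_{i'}})\to\pi_1(W)/\Phi$ factors through $\pi_1(M_K)$.
The meridian of an inserted knot goes to a conjugate of some
$\eta_s\in F_{n-1}$. It follows that each inserted knot group maps
into~$\Phi$. Its image in
$$
\Pi=\pi_1(W)/\Ker(\Phi\to A)
$$
is then abelian, so $\pi_1(M_{K_{i'}})\to\Pi$ also factors through
$\pi_1(M_K)$.

In particular, the preimage in $\partial W_{n-1}$ of each inserted knot
exterior consists of homeomorphic copies of it, and $\rho$ sends their
groups into~$A$. Take all these copies as $E_1,\dots,E_N$. Those of
type $\ell$ have the same orientation, by condition~(3). The following
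lemma is proved in Section~\ref{sec:curves}.

\begin{lem}
\label{lem:survive}
The inclusion $\Sigma\subset M_1\subset W$ induces a nonzero map
$F^{(n-1)}\to A$.
\end{lem}

This map factors through $H_1(F_{n-1};\Q)$. So some $\eta_s$ has
nonzero image in $A$, and we may number the $E_s$ so that $\ell_1=\ell$
and $x_1\ne0$. Let $M^0$ be obtained from $\partial W_{n-1}$ as in
Section~\ref{sec:obstruction}. By Theorem~\ref{thm:obstruction},
$H_1(M^0;R)$ is not finitely generated over~$D$.

As a $D$-module, however, $H_1(M^0;R)$ is the direct sum of the modules
$H_1(Z;D)$, where $Z$ runs over the finitely many components of the
infinite cyclic cover of~$M^0$. If $Z$ lies over a fibred component of
$\partial W$, it is the product of a closed surface with $\R$, so
$H_1(Z;D)$ is finitely generated. Otherwise $Z$ is a cover of $M_K$,
determined as above by a homomorphism
$$
G_K\to\pi_1(M_K)\to\Pi.
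$$
Let $G_1$ be the kernel of $G_K\to\pi_1(W)/\Phi$. The quotient
$G_K^{(1)}/G_1$ is a $p$-group. By Lemma~\ref{lem:carry} it is a
quotient of $F/F_{n-1}$, so its order is at most~$\nu$. The coefficient
system $G_1\to A$ is equivariant for conjugation by~$G_K$. By
Lemma~\ref{lem:finite} and the choice of $\ell$, the module
$H_1(G_1;D)$ is finitely generated, and so is its quotient $H_1(Z;D)$.
Hence $H_1(M^0;R)$ is finitely generated over $D$, a contradiction.
\end{proof}

\begin{remark}
The condition on signs in Theorem~\ref{thm:nocobordism} cannot be
omitted, as $M_{K_i}\times I$ shows. It enters only through
Lemma~\ref{lem:D}(4).
\end{remark}

\section{Curves deep in the derived series}
\label{sec:curves}

It remains to prove Lemma~\ref{lem:survive}. Statements of this kind
for the rational derived series are due to Cochran and
Teichner~\cite{CT} and to Cochran and Kim~\cite{CK}. We need a version
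for finite covers, which follows from a dimension count.

\begin{proof}[Proof of Lemma~\ref{lem:survive}]
Write $\deg\Delta_K=2d$. Let $Q_j$ be the image of
$\pi_1(\tilde M_1)$ in $\Phi_0/\Phi_j$, and let $Y_j$ be the component
of $\partial W_j$ containing the base point. Its infinite cyclic cover
$\tilde Y_j$ is the regular cover of $\tilde M_1$ with group~$Q_j$. For
$k=\Fp$ or $\Q$, let $I_j(k)$ be the image of
$$
H_1(\tilde Y_j;k)\to H_1(\tilde W_j;k)=H_1(\Phi_j;k).
$$
It is a $k[Q_j]$-module, and $I_j(\Fp)=\Ker(Q_{j+1}\to Q_j)$.

We first show that
\begin{equation}
\label{eq:lower}
\dim I_j(k)\ge1+(d-1)|Q_j|.
\end{equation}
By duality over $\Fp[t^{\pm1}]$, the space $H_2(\tilde Y_j;\Fp)$ is one
dimensional. By the choice of $p$, the space $H_1(\tilde M_1;\Fp)$ has
dimension~$2d$. The Euler characteristic formula of
Lemma~\ref{lem:acyclic} now gives
$$
\dim H_1(\tilde Y_j;\Fp)=2+(2d-2)|Q_j|.
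$$
The preimage of the capped off Seifert surface meets a line covering
$\mu$ once, so it generates $H_2(\tilde Y_j;\Fp)$. As this class is
integral, $H_1(\tilde Y_j;\Z)$ has no $p$-torsion. Hence the dimension
of $H_1(\tilde Y_j;\Q)$ is at least that of $H_1(\tilde Y_j;\Fp)$.
Finally, $W_j$ is acyclic over $k(t)$. So the Blanchfield form of
$Y_j$ over $k[t^{\pm1}]$, which is nonsingular, vanishes on the kernel
of $H_1(\tilde Y_j;k)\to H_1(\tilde W_j;k)$. This kernel therefore has
at most half the dimension, and \eqref{eq:lower} follows.

Let $H_j$ be the kernel of $F\to Q_j$. By Lemma~\ref{lem:carry}, the
map $F\to Q_j$ is onto, and $I_j(k)$ is a quotient module of
$H_1(H_j;k)$. If $n=1$, then $I_0(\Q)\ne0$ by \eqref{eq:lower}, and we
are done. Assume from now on that $n\ge2$, so that $d\ge2$.

We claim that
\begin{equation}
\label{eq:square}
(a-1)^2I_j(k)\ne0\qquad\text{for every }a\in Q_j,\ a\ne1.
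\end{equation}
The preimage of $\langle a\rangle$ in $F$ has index at most $|Q_j|/p$,
so it is free of rank at most $2g|Q_j|/p$. It has a basis in which one
element maps to a generator of $\langle a\rangle$ and the others map
to~$1$. Thus $H_j$ is normally generated in it by at most $2g|Q_j|/p$
elements. This number bounds the dimension of $I_j(k)/(a-1)I_j(k)$.
Since $p>4g$,
$$
\dim I_j(k)/(a-1)^2I_j(k)\le 4g|Q_j|/p<|Q_j|.
$$
Together with \eqref{eq:lower}, this proves \eqref{eq:square}.

Suppose that $j\ge1$, and that $w\in F^{(j-1)}$ has image $a\ne1$
in~$Q_j$. For $h\in H_j$, both $w$ and $[w,h]$ lie in $F^{(j-1)}$, so
$[w,[w,h]]$ lies in~$F^{(j)}$. Its class in $I_j(k)$ is $(a-1)^2$ times
the class of~$h$. By \eqref{eq:square}, $F^{(j)}$ has nonzero image in
$I_j(k)$ for both choices of~$k$. For $k=\Fp$, this says that
$F^{(j)}$ has nontrivial image in~$Q_{j+1}$.

Now $F$ maps onto $Q_1=I_0(\Fp)$, which is nontrivial. By induction,
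$F^{(n-2)}$ has nontrivial image in~$Q_{n-1}$. One more application of
the previous paragraph, with $j=n-1$ and $k=\Q$, shows that
$F^{(n-1)}$ has nonzero image in $I_{n-1}(\Q)\subset A$.
\end{proof}

\begin{remark}
If $K$ is fibred and $\Sigma$ is its fibre, each $K_i$ has a monic
Alexander polynomial of degree twice its genus. Thus the $K_i$ pass the
classical test for fibredness, although no nontrivial linear
combination of them is concordant to a fibred knot, topologically or
smoothly.
\end{remark}

\end{document}
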